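\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_\phi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Divided differences and reducing subspaces]
{Divided differences and reducing subspaces of the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35; 30J10; 46E20}
\keywords{reducing subspace, Bergman space, finite Blaschke product, divided difference}

\begin{abstract}
We give a short, self-contained proof of the theorem of Douglas, Putinar and Wang: for a finite Blaschke product $\phi$, the algebra $\{M_\phi,M_\phi^*\}'$ on the Bergman space is abelian, and its dimension is the number of components of the Riemann surface of $\phi^{-1}\circ\phi$. The dimension formula, due to Douglas, Sun and Zheng, is proved rather than quoted. Applying an operator of the algebra to the divided differences of $\phi$ yields a function on the surface which is both holomorphic and antiholomorphic, and which determines the operator. The description of the minimal reducing subspaces is also recovered.
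\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of the structure theorem for the reducing subspaces of a finite Blaschke product acting on the Bergman space. The proof rests on a change of variables, the Weierstrass approximation theorem, and the fact that circulant matrices commute.

Let $\D$ be the unit disk, $\T$ its boundary, and $dA$ area measure. The Bergman space $L^2_a(\D)$ consists of the holomorphic functions in $L^2(\D,dA)$. For a Blaschke product $\phi$ of finite order $n\geq1$, put $M_\phi f=\phi f$ and
$$\A=\{M_\phi,M_\phi^*\}'.$$
Thus a bounded operator $T$ lies in $\A$ when both $T$ and $T^*$ commute with $M_\phi$. The ranges of the orthogonal projections in $\A$ are the reducing subspaces of $M_\phi$.

Let $V$ be $\D$ with the critical values of $\phi$ removed, and let $E=\phi^{-1}(V)$. The Riemann surface of $\phi^{-1}\circ\phi$ is
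$$S=\{(z,w)\in E\times E:\ \phi(z)=\phi(w)\}.$$
Its points are the germs of local inverses, that is, of holomorphic solutions $\rho$ of $\phi\circ\rho=\phi$. Its components are therefore the classes of local inverses under analytic continuation in $E$.

This surface entered the subject through the work of Thomson \cite{Th} and Cowen \cite{Co} on the Hardy space. On the Bergman space, products of low order were treated first; see \cite{Zhu,GSZZ,GH1}. Douglas, Sun and Zheng \cite{DSZ} then computed $\dim\A$ for every order, and Douglas, Putinar and Wang \cite{DPW} used their result to prove commutativity. The outcome is the following statement, \cite[Theorem 1.1]{DPW}.

\begin{thm}\label{main}
If $\phi$ is a finite Blaschke product and $S$ has $q$ connected components, then $\A$ is a commutative von Neumann algebra of dimension $q$. Consequently $\A\cong\C^q$.
\end{thm}

The difficult point is that every $T\in\A$ acts on the fibres of $\phi$ by locally constant matrices. In \cite{DSZ} this is obtained from subnormal operators and Cowen--Douglas theory. Guo and Huang \cite{GH2,GH3} represent unitary operators locally by local inverses and then continue the representation analytically; see \cite{HZ} for the use of local inverses in several variables. Tikaradze \cite{Ti} first describes the whole commutant of $M_\phi$ by means of the spaces $\ker(M_\phi-\lambda)^*$, and then follows Guo and Huang. The recent proof of Xu \cite[Appendix A]{Xu}, according to the summary in the introduction of that paper, goes through an explicit minimal normal extension.

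Our observation is that the matrix of $T$ can be written down before anything is known about $T$. It is the holomorphic function
$$c_T(z,w)=\frac{(Td_w)(z)}{\phi'(z)}\quad\text{on }S,
\qquad\text{where}\quad d_w(z)=\frac{\phi(z)-\phi(w)}{z-w}.$$
Two substitutions in a single identity show that $c_T$ is locally constant and that it represents $T$ (Lemma \ref{onto}). No normal extension, description of the commutant, reduction to unitaries or continuation of local inverses is needed. For commutativity we just list the points of a fibre counterclockwise, which avoids both the $n$-th root of $\phi$ used in \cite{DPW} and the classification of coverings.

Several ingredients are borrowed. The operators of Lemma \ref{into} are those of \cite{DSZ}, and their parametrization by locally constant functions on $S$ is in \cite{Ti}. The passage from moments to fibres comes from Guo and Huang \cite{GH2,GH3}. Test functions vanishing at all but one point of a fibre occur in Thomson's argument as presented in \cite{Ti}, and the divided difference of $\phi$ plays a different role in \cite{GSZZ}. The constancy of a holomorphic matrix with holomorphic adjoint is familiar from the theory of bundle shifts \cite{AD}. That commutativity comes from the cyclic structure near $\T$ is the idea of \cite{DPW}; it appears in terms of coverings in \cite{Ti} and of circulants in \cite{Xu}.

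Section 2 contains the whole proof of Theorem \ref{main}. As a supplement, Section 3 recovers the description of the minimal reducing subspaces in \cite[Corollary 1.2 and Theorem 1.3]{DPW}. No result of the cited papers is used in either section.

\section{The algebra $\A$ is abelian of dimension $q$}

The rational function $\phi$ has degree $n$, with $\phi^{-1}(\D)=\D$ and $\phi^{-1}(\T)=\T$. If $a_1,\dots,a_n$ are its zeros, then
\begin{equation}\label{der}
\frac{z\phi'(z)}{\phi(z)}=\sum_{j=1}^n\frac{1-|a_j|^2}{|z-a_j|^2}>0,\qquad z\in\T.
\end{equation}
So for $\lambda\in V\cup\T$ the fibre $\phi^{-1}(\lambda)$ consists of $n$ distinct points, which are locally holomorphic functions of $\lambda$. The sets $V$ and $E$ have finite complement in $\D$, and $S$ covers the connected set $E$ with $n$ sheets, so $q\leq n$. Let $\mathcal C$ be the space of locally constant functions on $S$. It has dimension $q$, and its members are bounded.

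For functions $f,g$ on $E$, write
$$\wt f=\frac{f}{\phi'},\qquad
[f,g](\lambda)=\sum_{\phi(z)=\lambda}\wt f(z)\,\overline{\wt g(z)}\quad(\lambda\in V).$$
The real Jacobian of $\phi$ is $|\phi'|^2$. Hence, for $f,g\in L^2(\D,dA)$, the function $[f,g]$ is integrable and
\begin{equation}\label{area}
\langle f,g\rangle=\int_V[f,g]\,dA.
\end{equation}

A function $c\in\mathcal C$ gives an $n\times n$ matrix on each fibre. For $f\in L^2_a(\D)$, define $T_cf$ by applying these matrices to $\wt f$:
\begin{equation}\label{Tc}
\wt{T_cf}(z)=\sum_{w:\ \phi(w)=\phi(z)}c(z,w)\,\wt f(w),\qquad z\in E.
\end{equation}

\begin{lem}\label{into}
For each $c\in\mathcal C$, formula \eqref{Tc} defines an operator $T_c\in\A$.
\end{lem}

\begin{proof}
The function $T_cf$ is holomorphic on $E$, and the Cauchy--Schwarz inequality gives $[T_cf,T_cf]\leq n^2\|c\|_\infty^2[f,f]$. By \eqref{area}, $\|T_cf\|\leq n\|c\|_\infty\|f\|$. Isolated singularities of square-integrable holomorphic functions are removable, so $T_c$ is a bounded operator on $L^2_a(\D)$. It commutes with $M_\phi$ because $\phi$ is constant on fibres.

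Put $c^*(z,w)=\overline{c(w,z)}$. Then $c^*\in\mathcal C$ and $[T_cf,g]=[f,T_{c^*}g]$. By \eqref{area}, $T_c^*=T_{c^*}$, which also commutes with $M_\phi$.
\end{proof}

\begin{lem}\label{onto}
Each $T\in\A$ equals $T_c$ for exactly one $c\in\mathcal C$.
\end{lem}

\begin{proof}
Let $d_w(z)=(\phi(z)-\phi(w))/(z-w)$, with $d_w(w)=\phi'(w)$. Write $\phi=P/Q$, where $P,Q$ are polynomials and $Q$ has no zero in $\overline\D$. Then $Q(z)Q(w)d_w(z)$ is a polynomial in $z$ and $w$. So $d_w$ is a finite sum $Q(w)^{-1}\sum_kw^kh_k$ with fixed $h_k\in L^2_a(\D)$. For every operator $T$ on $L^2_a(\D)$, the function
$$c_T(z,w)=\wt{Td_w}(z)$$
is therefore holomorphic on $S$. Moreover, for $(z,w)\in S$,
\begin{equation}\label{delta}
\wt{d_w}(z)=\begin{cases}1,&z=w,\\ 0,&z\neq w.\end{cases}
\end{equation}
Thus $T=T_c$ forces $c=c_T$, which proves uniqueness.

Now let $T\in\A$ and $f,g\in L^2_a(\D)$. Since $T$ and $T^*$ commute with $M_\phi$, formula \eqref{area} gives, for all $j,k\geq0$,
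$$\int_V\lambda^j\bar\lambda^k\big([Tf,g]-[f,T^*g]\big)\,dA
=\langle T(\phi^jf),\phi^kg\rangle-\langle\phi^jf,T^*(\phi^kg)\rangle=0.$$
The function in parentheses is integrable and continuous on $V$, and the polynomials in $\lambda,\bar\lambda$ are dense in $C(\overline\D)$. Hence
\begin{equation}\label{fibre}
[Tf,g](\lambda)=[f,T^*g](\lambda)\qquad\text{for every }\lambda\in V.
\end{equation}
Fix $z\in E$ and substitute $g=d_z$, $\lambda=\phi(z)$. By \eqref{delta}, the result is
\begin{equation}\label{rep}
\wt{Tf}(z)=\sum_{w:\ \phi(w)=\phi(z)}\overline{c_{T^*}(w,z)}\,\wt f(w).
\end{equation}
Substituting $f=d_w$ in turn gives
$$c_T(z,w)=\overline{c_{T^*}(w,z)},\qquad (z,w)\in S.$$
The left side is holomorphic on $S$ and the right side is antiholomorphic. So $c_T$ is locally constant, and \eqref{rep} says that $T=T_{c_T}$.
\end{proof}

It remains to look at these matrices near the boundary. Indices are now taken in $\Z_n=\Z/n\Z$.

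\begin{lem}\label{circ}
There is $r<1$ such that each fibre over $r<|\lambda|<1$ can be listed as $z_0,\dots,z_{n-1}$ in such a way that, for every $c\in\mathcal C$, the entry $c(z_i,z_j)$ depends only on $j-i$.
\end{lem}

\begin{proof}
The fibre through a point of $\T$ consists of $n$ distinct points of $\T$. By continuity and compactness there is $s\in(0,1)$ such that, for $s<|z|\leq1$, the fibre through $z$ consists of $n$ nonzero points with distinct arguments. List them counterclockwise as
$$z=\rho_0(z),\ \rho_1(z),\ \dots,\ \rho_{n-1}(z).$$
A small displacement preserves the cyclic order of distinct arguments, so each $\rho_k$ is continuous. For $c\in\mathcal C$, the function $c(z,\rho_k(z))$ is then locally constant on the annulus $s<|z|<1$, and hence equal to a constant $c_k$.

Let $r=\max_{|z|\leq s}|\phi(z)|<1$. A fibre over $r<|\lambda|<1$ lies in that annulus. If it is listed counterclockwise, then $z_j=\rho_{j-i}(z_i)$, and so $c(z_i,z_j)=c_{j-i}$.
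\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{into} and \ref{onto}, the map $c\mapsto T_c$ is a linear bijection of $\mathcal C$ onto $\A$. Hence $\dim\A=q$.

The matrices of Lemma \ref{circ} are polynomials in the cyclic shift of $\C^n$, so they commute. By \eqref{Tc}, for $c,c'\in\mathcal C$ and $f\in L^2_a(\D)$, the holomorphic functions $T_cT_{c'}f$ and $T_{c'}T_cf$ agree on the nonempty open set
$$\Omega=\{z\in\D:\ |\phi(z)|>r\},$$
and hence on $\D$. Thus $\A$ is a commutative $C^*$-algebra of dimension $q$, and so it is isomorphic to $\C^q$.
\end{proof}

The algebra $\C^q$ has exactly $q$ minimal projections. They are mutually orthogonal and add up to the identity, which gives the following.

\begin{cor}
The operator $M_\phi$ has exactly $q$ minimal reducing subspaces, and $L^2_a(\D)$ is their orthogonal direct sum.
\end{cor}

\section{The minimal reducing subspaces}

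Let $\zeta=e^{2\pi i/n}$. When $\phi=z^n$ we have $\rho_k(z)=\zeta^kz$, and $T_c$ multiplies the monomial $z^{m-1}$ by
$$\widehat c(m)=\sum_{k\in\Z_n}c_k\zeta^{km}.$$
The general case looks the same in the coordinate $u=\phi^{1/n}$ of \cite{DPW}, which we now construct.

In the proof of Lemma \ref{circ}, take $s>\max_j|a_j|$. On the annulus $s<|z|<1/s$ the functions $1-a_j/z$ and $1-\bar a_jz$ have positive real part, so $\phi(z)/z^n$ has a holomorphic $n$-th root there. Multiplying this root by $z$ gives a function $u$ with $u^n=\phi$. By \eqref{der}, the argument of $u$ increases strictly along $\T$, by $2\pi$ in total. So $u$ is a homeomorphism of $\T$ preserving cyclic order, and on $\T$ we have
\begin{equation}\label{rot}
u\circ\rho_k=\zeta^ku .
\end{equation}
The quotient $(u\circ\rho_k)/u$ is continuous on $\Omega\cup\T$ and its values are $n$-th roots of unity. After increasing $r$, we may therefore assume that \eqref{rot} holds on $\Omega$.

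Now $u$ maps each fibre $\phi^{-1}(\lambda)\subset\Omega$ bijectively onto the set of $n$-th roots of $\lambda$. It is thus a conformal map of $\Omega$ onto the annulus $r^{1/n}<|w|<1$. Pulling back the monomials, we see that
$$e_m=u^{m-1}u',\qquad m\in\Z,$$
is an orthogonal basis of $L^2_a(\Omega)$.

Let $S_1,\dots,S_q$ be the components of $S$, and let $G_i$ be the set of $k\in\Z_n$ for which the graph of $\rho_k$ over $s<|z|<1$ lies in $S_i$. The \emph{dual partition} of \cite{DPW} puts $m,m'\in\Z_n$ in the same class when
$$\sum_{k\in G_i}\zeta^{km}=\sum_{k\in G_i}\zeta^{km'}\qquad(1\leq i\leq q).$$
Since the indicator functions of the $S_i$ span $\mathcal C$, this means that $\widehat c(m)=\widehat c(m')$ for all $c\in\mathcal C$.

\begin{thm}[Douglas--Putinar--Wang]
The dual partition has exactly $q$ classes $G'_1,\dots,G'_q$. The minimal reducing subspaces of $M_\phi$ are
$$\mathcal M_j=\{f\text{ holomorphic on }\D:\ f|_\Omega\in\mathcal L_j\},\qquad 1\leq j\leq q,$$
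where $\mathcal L_j$ is the closed span in $L^2_a(\Omega)$ of the $e_m$ with $m\bmod n\in G'_j$.
\end{thm}

\begin{proof}
On $\Omega$, formula \eqref{Tc} reads $\wt{T_cf}=\sum_kc_k\,\wt f\circ\rho_k$, and $\wt{e_m}=u^{m-n}/n$. By \eqref{rot},
\begin{equation}\label{diag}
f|_\Omega=\sum_m b_me_m\quad\Longrightarrow\quad (T_cf)|_\Omega=\sum_m\widehat c(m)\,b_me_m .
\end{equation}
In particular, the map $T_c\mapsto\widehat c$ from $\A$ to the functions on $\Z_n$ is injective. It is also a unital algebra homomorphism. Indeed, by \eqref{Tc} and \eqref{delta}, composing operators multiplies their matrices on a fibre, and $\widehat c(m)$ is the eigenvalue of the matrix $(c_{j-i})_{i,j}$ at the vector $(\zeta^{jm})_j$.

The range of this map is a unital algebra of functions on the finite set of dual classes, and it separates these classes. So it contains all functions on that set. Comparing dimensions, we find that there are $q$ classes.

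The indicator functions of the classes correspond to the minimal idempotents $P_1,\dots,P_q$ of $\A$. These are normal, hence orthogonal projections. By \eqref{diag}, a function $f\in L^2_a(\D)$ satisfies $P_jf=f$ exactly when $f|_\Omega\in\mathcal L_j$. Finally, $\D\setminus\Omega$ is compact, so every holomorphic $f$ on $\D$ with $f|_\Omega\in\mathcal L_j$ belongs to $L^2_a(\D)$. Thus $\mathcal M_j$ is the range of $P_j$.
\end{proof}

\end{document}
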